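# Unconditional energy dissipation for exponential and implicit–explicit Runge–Kutta methods of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been an open problem whether an exponential time differencing Runge–Kutta (ETDRK) method of order four or higher can decrease the original energy of a gradient flow for every step size. We answer it affirmatively in two ways. First, the classical fourth-order method of Cox and Matthews has this property, with the same stabilization that is used at lower order. Second, for every $p$ we construct an explicit ETDRK method of stiff order $p$ with this property. Both results allow a general mobility operator and so include the Cahn–Hilliard equation. The construction also gives unconditionally energy-decreasing implicit–explicit, convex-splitting and minimizing-movement Runge–Kutta methods of every order.

## 1. Introduction

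Consider a gradient flow in a real Hilbert space $H$ with inner product $(\cdot,\cdot)$ and norm $|\cdot|$:

$$
u'=-M\big(\mathcal Lu+\nabla F(u)\big),\qquad E(u)=\tfrac12(\mathcal Lu,u)+F(u). \tag{1}
$$

Here $M$ and $\mathcal L$ are self-adjoint and nonnegative, and $\nabla F$ is Lipschitz with constant $\ell>0$. With the usual truncation of the potential, this covers the Allen–Cahn, Cahn–Hilliard and phase-field crystal equations. A stabilized method adds $\kappa u$ to $\mathcal Lu$ and subtracts it from $\nabla F(u)$. We ask whether $E(u^{n+1})\le E(u^n)$ can hold for all step sizes $\tau>0$.

### Previous results

- **ETDRK, all step sizes.** Fu and Yang [8] treated order two. Fu, Shen and Yang [6] and Liao and Wang [12] found a sufficient matrix criterion and third-order methods that satisfy it; [6] uses $\kappa\ge\ell$. All fourth-order methods examined in [6], including Cox–Matthews, fail the criterion. The existence of an energy-decreasing method of order four is posed as an open problem there, and is still listed as open in [15, 17].
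- **ETDRK, small step sizes.** For $L^2$ flows, Quan, Wang, Zheng and Zhou [14] and Quan, Zheng and Zhou [15] proved energy decay at every order under a step-size restriction. The paper [15] closes by asking for unconditional results at high order and for non-$L^2$ flows.
- **Other Runge–Kutta families.** Wang, Sun, Zhang and Qian [18] obtained modified integrating-factor schemes of order up to four, for sufficiently large stabilization. Order three is known for convex splitting [16], linear implicit–explicit (IMEX) methods [7] and multistage minimizing movements [19]. The last paper leaves higher orders open. Approximately fourth-order IMEX methods appear in [13].
- **Other approaches.** Arbitrary order is available with a modified energy [1], fully implicit discrete gradients [9], or a solution-dependent relaxation parameter [11].

### Setting

Let $V$ be a real Hilbert space with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. Let $A\ge0$ be self-adjoint on $V$, possibly unbounded. Let $\Phi:V\to\mathbb R$ be differentiable with gradient $Y$. We study

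$$
u'=-A\big(u-Y(u)\big),\qquad E(u)=\tfrac12\|u\|^2-\Phi(u), \tag{2}
$$

under one or both of the following hypotheses:

- **(C)** $\Phi$ is convex.
- **(S)** $\Phi(v)\le\Phi(u)+\langle Y(u),v-u\rangle+\|v-u\|^2$ for all $u,v$.

The stabilized form of (1) is (2) with

$$
L=\mathcal L+\kappa,\qquad \langle u,v\rangle=(Lu,v),\qquad A=ML,\qquad \Phi(u)=\tfrac\kappa2|u|^2-F(u).
$$

In finite dimensions $A$ is self-adjoint and nonnegative because $\langle Au,v\rangle=(MLu,Lv)$, so $M$ and $\mathcal L$ need not commute. For the equations named above, with periodic or Neumann conditions, take $V=D(L^{1/2})$.

The quantity $\Phi(v)-\Phi(u)-\langle Y(u),v-u\rangle$ lies between $\frac{\kappa-\ell}2|v-u|^2$ and $\frac{\kappa+\ell}2|v-u|^2$, and $\kappa|\cdot|^2\le\|\cdot\|^2$. Hence **$\kappa\ge\ell$ implies both (C) and (S).**

Put $\varphi_k(z)=\int_0^1e^{(1-t)z}\frac{t^{k-1}}{(k-1)!}\,dt$. An explicit ETDRK method is

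$$
U_0=u^n,\qquad U_i=e^{-c_i\tau A}u^n+\sum_{j<i}\tau A\,a_{ij}(-\tau A)\,Y(U_j),\qquad u^{n+1}=U_s. \tag{3}
$$

Here $c_s=1$, each $a_{ij}(z)$ is a linear combination of functions $\varphi_k(cz)$ with $k\ge1$ and $0<c\le1$, and $\sum_ja_{ij}(z)=c_i\varphi_1(c_iz)$. We measure dissipation by

$$
D_\tau(u)=\big\langle(I-e^{-\tau A})(u-Y(u)),\,u-Y(u)\big\rangle .
$$

This is nonnegative and vanishes only at equilibria. As $\tau\to0$, $D_\tau/\tau$ tends to the exact dissipation rate.

### New results

**Theorem 1.** There is an absolute constant $\gamma>0$ such that, under (C) and (S), the Cox–Matthews ETDRK4 method [3] satisfies

$$
E(u^{n+1})\le E(u^n)-\gamma D_\tau(u^n)\qquad\text{for all }\tau>0,\ u^n\in V. \tag{4}
$$

In particular, this holds for (1) whenever $\kappa\ge\ell$.

**Theorem 2.** For every $p\ge1$ there is a method (3), depending only on $p$, with $0=c_0<c_1<\dots<c_s=1$ and the following properties.

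1. Under (C) alone, (4) holds with a constant $\gamma=\gamma_p>0$, and $E(U_i)\le E(u^n)$ at every stage.
2. It satisfies the positive-definiteness criterion of [6, 12].
3. It has stiff order $p$: its error is $O(\tau^p)$ uniformly in the stiffness, as stated in Proposition 8.

For the third result, consider $u'=f(u,u)$ and methods

$$
U_0=u^n,\qquad U_i=u^n+\tau\sum_{j=1}^i a_{ij}K_j,\qquad K_j=f(U_j,U_{j-1}),\qquad u^{n+1}=U_s, \tag{5}
$$

with real coefficients and $h_i:=a_{ii}>0$. Write $\rho_i=\sum_{j<i}(a_{ij}-a_{i-1,j})K_j$.

Let $E=E_1-\Phi$ on a real inner product space with norm $|\cdot|$, where $\Phi$ is convex and Gateaux differentiable. For $f(u,v)=-\nabla E_1(u)+\nabla\Phi(v)$, the stage equations (5) are the Euler–Lagrange equations of

$$
U_i\in\operatorname*{arg\,min}_u\Big\{E_1(u)-\Phi'(U_{i-1})u+\frac{|u-U_{i-1}-\tau\rho_i|^2}{2\tau h_i}\Big\},
\qquad K_i=\frac{U_i-U_{i-1}-\tau\rho_i}{\tau h_i}. \tag{6}
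$$

**Theorem 3.** For every $p\ge1$ and $\varepsilon\in(0,1)$ there is a method (5) of classical order $p$ with the following property. For any $E_1$, any $\tau>0$ and any minimizers in (6),

$$
E(u^{n+1})\le E(u^n)-\frac{(1-\varepsilon)\tau}{2}\sum_{i=1}^sh_i|K_i|^2 .
$$

A quadratic convex $E_1$ gives the linear IMEX methods of [7]. A general convex $E_1$ gives the convex-splitting methods of [16]. Taking $\Phi=0$, with no convexity assumption on $E$, gives the minimizing-movement methods of [19]. None of these classes has an order barrier.

## 2. Reduction to a scalar quadratic form

For $\lambda\ge0$ and $y=(y_0,\dots,y_{s-1})\in\mathbb R^s$, set $w_0=0$ and

$$
w_i=\sum_{j<i}\lambda a_{ij}(-\lambda)y_j,\qquad
Q_\lambda(y)=\sum_{j=0}^{s-1}(w_{j+1}-w_j)\Big(y_j-\frac{w_j+w_{j+1}}2\Big). \tag{7}
$$

**Lemma 4.** Inequality (4) holds in either of the following cases.

(a) (C) holds, and $Q_\lambda(y)\ge\gamma(1-e^{-\lambda})y_0^2$ for all $\lambda>0$ and all $y$.

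(b) (C) and (S) hold, and for all $\lambda>0$ and all $y$,

$$
Q_\lambda(y)+\frac14\sum_{j=0}^{s-2}(y_{j+1}-y_j)^2\ge\gamma(1-e^{-\lambda})y_0^2 .
$$

*Proof.* The vectors $w_i=U_i-u^n$ and $y_j=Y(U_j)-u^n$ satisfy the first relation in (7) with $\lambda$ replaced by $\tau A$. Direct expansion gives

$$
E(U_j)-E(U_{j+1})=\Big\langle w_{j+1}-w_j,\ y_j-\frac{w_j+w_{j+1}}2\Big\rangle+B_j, \tag{8}
$$

where $B_j=\Phi(U_{j+1})-\Phi(U_j)-\langle Y(U_j),U_{j+1}-U_j\rangle$. Under (C), $B_j\ge0$.

Suppose (S) also holds. The function $\psi=\Phi-\langle Y(U_j),\cdot\rangle$ is minimized at $U_j$, and its gradient at $U_{j+1}$ is $d=y_{j+1}-y_j$. By (S),

$$
\psi(U_j)\le\psi(U_{j+1}-d/2)\le\psi(U_{j+1})-\tfrac14\|d\|^2 .
$$

Thus $B_j\ge\frac14\|y_{j+1}-y_j\|^2$.

Each scalar hypothesis says that a bounded continuous symmetric matrix function $(q_{ij}(\lambda))$ is positive semidefinite on $[0,\infty)$. Its matrix square root is also bounded and continuous. The functional calculus therefore writes $\sum\langle q_{ij}(\tau A)y_i,y_j\rangle$ as a sum of squared norms. Summing (8) over $j$ proves (4). ∎

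Part (a) is the argument of [6, 12]. The improvement in (b) comes from the classical cocoercivity inequality [2], used here as in the worst-case analysis of optimization methods [4].

## 3. The Cox–Matthews method

Put $x=e^{-\lambda/2}\in(0,1)$. The method has $s=4$, and its internal stages are

$$
w_1=(1-x)y_0,\qquad w_2=(1-x)y_1,\qquad w_3=xw_1+(1-x)(2y_2-y_0).
$$

Its weights are $\varphi_1-3\varphi_2+4\varphi_3$, $\ 2\varphi_2-4\varphi_3$, $\ 2\varphi_2-4\varphi_3$ and $4\varphi_3-\varphi_2$. Equivalently,

$$
w_4=\int_0^1\lambda e^{-\lambda t}\,\Pi(1-t)\,dt,
$$

where $\Pi$ is the quadratic with values $y_0$, $\frac12(y_1+y_2)$, $y_3$ at $0,\frac12,1$. By Lemma 4(b), we need a lower bound for

$$
S=2Q_\lambda(y)+\tfrac12\sum_{j=0}^2(y_{j+1}-y_j)^2 .
$$

### 3.1 Completing the square

Introduce the variables

$$
\delta=y_2-2y_1+y_0,\qquad \sigma=y_2-y_0,\qquad \eta=y_3-y_2,
$$

and put $v=(\delta,\sigma,\eta)^T$ and $r=y_0+x\sigma+x^2\eta$. Summation by parts gives

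$$
2Q_\lambda=y_3^2-(y_3-w_4)^2-2\sum_{j=1}^3w_j(y_j-y_{j-1}).
$$

From the stage formulas,

$$
\sum_{j=1}^3w_j(y_j-y_{j-1})=(1-x)\Big(y_0\sigma+\frac{\sigma^2-\delta^2}4+2\sigma\eta\Big)+(1-x^2)y_0\eta .
$$

Also $y_3=y_0+\sigma+\eta$ and $\sum_j(y_{j+1}-y_j)^2=\frac12(\sigma^2+\delta^2)+\eta^2$. Therefore

$$
S=r^2-(y_3-w_4)^2+v^TGv,\qquad
G=\begin{pmatrix}\frac34-\frac x2&0&0\\0&\frac34+\frac x2-x^2&-g\\0&-g&\frac32-x^4\end{pmatrix}, \tag{9}
$$

where $g=g(x)=1-2x+x^3$.

Let $\mathbb E$ denote expectation for the probability density $\lambda e^{-\lambda t}/(1-x^2)$ on $[0,1]$. Comparing values at $t=0,\frac12,1$ shows that

$$
y_3-\Pi(1-t)=t(1-t)\delta+t^2\sigma+(3t-2t^2)\eta .
$$

Since $y_3-w_4=x^2y_3+(1-x^2)\,\mathbb E[y_3-\Pi(1-t)]$, we obtain

$$
y_3-w_4=x^2r+(1-x^2)\,\nu^Tv,
$$

where $\nu=(\nu_0,\nu_1,\nu_2)^T$ is given by

$$
\nu_0=\mathbb E[t(1-t)],\qquad \nu_1=\frac{x^2}{1+x}+\mathbb E[t^2],\qquad \nu_2=x^2+\mathbb E[3t-2t^2].
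$$

With $\mu=\mu(x)=(1-x^2)/(1+x^2)$, equation (9) becomes

$$
S=(1-x^4)\Big(r-\frac{x^2}{1+x^2}\,\nu^Tv\Big)^2+v^TGv-\mu\,(\nu^Tv)^2 . \tag{10}
$$

### 3.2 The key inequality

**Lemma 5.** The matrix $G$ is positive definite for $0\le x\le1$. For $0<x<1$,

$$
\mu\,\nu^TG^{-1}\nu\le0.98 .
$$

*Proof.* **Monotonicity.** For $k=1,2$ we have $\frac{d}{d\lambda}\mathbb E[t^k]=-\operatorname{Cov}(t,t^k)\le0$. The variable $\xi=|t-\frac12|$ has density proportional to $\cosh(\lambda\xi)$, so

$$
\frac d{d\lambda}\mathbb E[t(1-t)]=\operatorname{Cov}\big(\tfrac14-\xi^2,\ \xi\tanh(\lambda\xi)\big)\le0 .
$$

Both signs follow because two increasing functions of one variable have nonnegative covariance. Since $3t-2t^2=t+2t(1-t)$, each $\nu_i$ is positive and increasing in $x$. Letting $\lambda\to0$ in the expectations gives

$$
\nu_0\le\frac16,\qquad \nu_1\le\frac13+\frac{x^2}{1+x},\qquad \nu_2\le\frac56+x^2. \tag{11}
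$$

**The range $\frac12\le x\le1$.** The function $g$ is convex, with endpoint values $\frac18$ and $0$ and minimum $1-\frac43\sqrt{2/3}>-\frac18$. Thus $|g|\le\frac18$ and

$$
G\succeq\operatorname{diag}\Big(\frac14,\ \frac58+\frac x2-x^2,\ \frac{11}8-x^4\Big)\succ0 .
$$

The third diagonal entry is at least $\frac{11}8(1-x^4)$. The second is at least $\frac58(1-x^4)$, because $5x^3+2+2\ge3\sqrt[3]{20}\,x\ge8x$.

By (11), $\nu_2\le\frac{11}{12}(1+x^2)$. Also $\nu_1\le\frac37(1+x^2)$, because

$$
\frac37(1+x^2)-\frac13-\frac{x^2}{1+x}=\frac{x(3x-2)^2+2(1-x)}{21(1+x)}\ge0 .
$$

Finally, $\mu\le\frac35$ and $\mu(1+x^2)^2=1-x^4$. Hence

$$
\mu\,\nu^TG^{-1}\nu\le\frac1{15}+\frac{72}{245}+\frac{11}{18}<0.98 .
$$

**The range $0\le x\le\frac12$.** The first diagonal entry of $G$ is at least $\frac12$, so it contributes at most $\frac1{18}$.

Consider the remaining $2\times2$ block on an interval $[x_-,x_+]\subset[0,\frac12]$. Its diagonal entries are at least $\frac34$ and $b:=\frac32-x_+^4$, and $0\le g\le g_-:=g(x_-)$. On each interval in the table below, $\frac34b-g_-^2>0.12$, so the block is positive definite.

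The entries of its inverse are nonnegative. They increase with $g$ and decrease as the diagonal entries increase. The block therefore contributes at most

$$
B=\mu(x_-)\,\frac{b\bar\nu_1^2+2g_-\bar\nu_1\bar\nu_2+\frac34\bar\nu_2^2}{\frac34b-g_-^2}
\qquad\text{for any }\bar\nu_i\ge\nu_i(x_+).
$$

The values $\nu_i(x_+)$ follow from $\lambda=-2\log x$ and

$$
\mathbb E[t]=\frac1\lambda-\frac{x^2}{1-x^2},\qquad
\mathbb E[t^2]=\frac2\lambda\,\mathbb E[t]-\frac{x^2}{1-x^2}.
$$

Evaluating these formulas gives the following upper bounds.

| $[x_-,x_+]$ | $\bar\nu_1$ | $\bar\nu_2$ | bound on $B$ |
|---|---|---|---|
| $[3/8,\,1/2]$ | 0.394 | 0.962 | 0.88 |
| $[1/4,\,3/8]$ | 0.292 | 0.801 | 0.89 |
| $[1/7,\,1/4]$ | 0.196 | 0.654 | 0.89 |
| $[1/14,\,1/7]$ | 0.119 | 0.528 | 0.87 |
| $[1/40,\,1/14]$ | 0.070 | 0.429 | 0.91 |
| $[0,\,1/40]$ | 0.037 | 0.334 | 0.89 |

Since $0.91+\frac1{18}<0.98$, the lemma follows. ∎

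**Proof of Theorem 1.** By Cauchy–Schwarz and Lemma 5, $\mu(\nu^Tv)^2\le0.98\,v^TGv$. By compactness, $G$ is uniformly positive definite on $[0,1]$. Hence (10) gives

$$
S\ge(1-x^4)\big(y_0+\Lambda_x(v)\big)^2+c|v|^2,
$$

where $c>0$ is absolute and $\Lambda_x$ is a linear form with coefficients bounded uniformly in $x$. It follows that

$$
(1-e^{-\lambda})y_0^2\le2(1-x^4)\big(y_0+\Lambda_x(v)\big)^2+2\Lambda_x(v)^2\le CS .
$$

Lemma 4(b) completes the proof. ∎

**Remark.** The condition $\kappa\ge\ell$ is optimal up to a factor of two. Take $H=\mathbb R$, $M=1$, $\mathcal L=0$ and $F(u)=\ell u^2/2$, and put $\theta=1-\ell/\kappa$. As $\tau\to\infty$, $u^{n+1}\to(2\theta^4-\theta^2)u^n$. If $0<\kappa<\ell/2$, then $\theta<-1$ and the energy increases.

## 4. Exponential methods of every order

Exponential Euler substeps dissipate energy but produce low-order stages. We raise the order by replacing the contribution of those stages with an interpolant of more accurate ones. Gaining one order per round is familiar from deferred correction [5] and from [14].

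The new point is to make the replacement gradually, while continuing with small substeps. Its energy cost then becomes arbitrarily small compared with the dissipation already accumulated, uniformly in $\lambda$.

### 4.1 Schemes, levels and coercivity

A *scheme* consists of nodes $0=c_0<\dots<c_s$ and piecewise polynomials $k_{ij}$ on $[0,c_i)$, for $0\le j<i\le s$, with $\sum_jk_{ij}=1$. Its coefficients are

$$
a_{ij}(z)=\int_0^{c_i}e^{(c_i-t)z}k_{ij}(t)\,dt .
$$

We specify a scheme through the linear forms $Z_i(t)=\sum_{j<i}k_{ij}(t)y_j$. In (7) we then have

$$
w_i=\int_0^{c_i}\lambda e^{-\lambda(c_i-t)}Z_i(t)\,dt .
$$

Piecewise polynomials are linear combinations of truncated powers, and

$$
\int_a^{c}e^{(c-t)z}\frac{(t-a)^m}{m!}\,dt=(c-a)^{m+1}\varphi_{m+1}\big((c-a)z\big).
$$

So a scheme with $c_s=1$ is an ETDRK method (3).

Stage $0$ has every *level*, and every stage has level $0$. Stage $i\ge1$ has level $m\ge1$ if:

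- **(L1)** $Z_i=q$ whenever $y_j=q(c_j)$ for a polynomial $q$ of degree less than $m$;
- **(L2)** every stage $j$ with $k_{ij}\not\equiv0$ has level $m-1$.

Every stage has level $1$, and level $m$ implies all lower levels.

A scheme is *coercive* if, for some $\gamma>0$,

$$
Q_\lambda(y)\ge\gamma\min(1,\lambda)\,|y|^2\qquad\text{for all }\lambda>0,\ y\in\mathbb R^s. \tag{12}
$$

The rescaling $c_i\mapsto c_i/T$, $k_{ij}(t)\mapsto k_{ij}(Tt)$ replaces $Q_\lambda$ by $Q_{\lambda/T}$. It preserves levels and coercivity, so we may always normalize to $c_s=1$.

**Lemma 6.** Put $v_j=y_j-w_j$.

(a) If $w_{j+1}-w_j=\omega v_j+\rho_j$ with $0<\omega\le1$, then the $j$th summand of $Q_\lambda$ is at least $\frac\omega4v_j^2-\rho_j^2/\omega$.

(b) For a fixed scheme and any index $l$,

$$
|y|^2\le C\Big(\sum_{j<l}y_j^2+\sum_{j\ge l}v_j^2\Big),
$$

with $C$ independent of $\lambda$.

*Proof.* (a) The summand equals $\omega(1-\frac\omega2)v_j^2+(1-\omega)v_j\rho_j-\frac12\rho_j^2$. Now use

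$$
(1-\omega)|v_j\rho_j|\le\frac\omega4v_j^2+\frac{(1-\omega)^2}\omega\rho_j^2,\qquad (1-\omega)^2+\frac\omega2\le1 .
$$

(b) The kernels are bounded, so $|w_j|\le C\sum_{i<j}|y_i|$ uniformly in $\lambda$. Apply induction on $j$ to $y_j=v_j+w_j$. ∎

### 4.2 Raising the level

**Lemma 7.** Let $1\le m<p$. If there is a coercive scheme whose last $p+1$ stages have level $m$, then there is a coercive scheme whose last $p+1$ stages have level $m+1$.

*Proof.* Normalize the given scheme to $c_s=1$, and let $\gamma$ be its constant in (12). Write $\bar y=(y_0,\dots,y_{s-1})$. Let $P$ be the polynomial of degree less than $p$ with

$$
P(c_j)=y_j,\qquad s-p\le j\le s-1 .
$$

It depends linearly on $\bar y$.

**Construction.** Take integers $N\ge R\ge1$, to be fixed below, and put $h=R/N$. For $0\le l\le N+p$ set

$$
c_{s+l}=1+lh,\qquad \chi_{s+l}=\min(1,l/N).
$$

Keep the old stages. For $s<i\le s+N+p$, append the stage defined by

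$$
Z_i(t)=\begin{cases}(1-\chi_i)Z_s(t)+\chi_iP(t),&0\le t<1,\\[2pt] y_j+P(t)-P(c_j),&c_j\le t<c_{j+1},\quad s\le j<i.\end{cases} \tag{13}
$$

This involves only $y_0,\dots,y_{i-1}$ and reproduces constants, so it defines a scheme.

**Levels.** Formula (13) reproduces polynomials of degree less than $m$. It uses the stages used by $Z_s$, which have level $m-1$, and the stages $s-p,\dots,i-1$. By induction on $i$, all new stages have level $m$.

When $\chi_i=1$, the term $Z_s$ disappears. Then (13) reproduces polynomials of degree less than $p$ and uses only stages of level $m$. The last $p+1$ stages therefore have level $m+1$.

**Coercivity.** Put $\omega=1-e^{-\lambda h}$ and

$$
d=\int_0^1\lambda e^{-\lambda(1-t)}\big(P(t)-Z_s(t)\big)\,dt .
$$

For $j\ge s$, subtracting $e^{-\lambda h}w_j$ from $w_{j+1}$ gives

$$
w_{j+1}-w_j=\omega v_j+\rho_j'+\rho_j'',
$$

where

$$
\rho_j'=(\chi_{j+1}-\chi_j)\,e^{-\lambda(c_{j+1}-1)}d,\qquad
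\rho_j''=\int_{c_j}^{c_{j+1}}\lambda e^{-\lambda(c_{j+1}-t)}\big(P(t)-P(c_j)\big)\,dt .
$$

We have $|d|\le C_1\min(1,\lambda)|\bar y|$, where $C_1$ depends only on the old scheme. At most $N$ of the $\rho_j'$ are nonzero, and each is bounded by $e^{-\lambda h}|d|/N$. Since $\omega\ge\lambda he^{-\lambda h}$,

$$
\sum_{j\ge s}\frac{(\rho_j')^2}\omega\le\frac{d^2}{\lambda R}\le\frac{C_1^2}R\min(1,\lambda)|\bar y|^2. \tag{14}
$$

Because $h\le1$, all new nodes lie in $[1,1+R+p]$. On that interval $|P'|\le C_2|\bar y|$, where $C_2$ depends on the old scheme and on $R$, but not on $N$. Hence $|\rho_j''|\le\omega hC_2|\bar y|$. Using $\omega\le\min(1,\lambda)$,

$$
\sum_{j\ge s}\frac{(\rho_j'')^2}\omega\le(N+p)\,\omega h^2C_2^2|\bar y|^2\le(R+p)\,hC_2^2\min(1,\lambda)|\bar y|^2. \tag{15}
$$

First choose $R$ so that $C_1^2/R\le\gamma/8$. Then choose $N$ so that $(R+p)hC_2^2\le\gamma/8$.

The first $s$ summands of the new form $Q_\lambda$ make up the old form. Lemma 6(a), together with (12), (14) and (15), gives

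$$
Q_\lambda(y)\ge\frac\gamma2\min(1,\lambda)|\bar y|^2+\frac\omega4\sum_{j\ge s}v_j^2 .
$$

Finally, $\omega\ge(1-e^{-h})\min(1,\lambda)$. By Lemma 6(b), the new scheme is coercive. ∎

### 4.3 Convergence

We use the semigroup framework of Hochbruck and Ostermann [10].

**Proposition 8.** Let $W\hookrightarrow X$ be Banach spaces. Let $-A$ generate a $C_0$-semigroup on $X$ such that, for some $0\le\alpha<1$,

$$
\|e^{-tA}\|_{W\to W}\le C_0,\qquad \|e^{-tA}\|_{X\to W}\le C_0t^{-\alpha}\qquad(0<t\le T).
$$

Let $\mathcal N:W\to X$ be Lipschitz. Let $u\in C([0,T];W)$ be a mild solution of $u'=-Au+\mathcal N(u)$ with $\mathcal N(u(\cdot))\in C^p([0,T];X)$.

Apply a scheme with $c_s=1$ whose last stage has level $p$, with $\mathcal N$ in place of $AY$ in (3) and $u^0=u(0)$. Then

$$
\|u^n-u(n\tau)\|_W\le C\tau^{p(1-\alpha)}\qquad(n\tau\le T).
$$

The constant depends only on the scheme, $T$, $\alpha$, $C_0$, the Lipschitz constant of $\mathcal N$ and the $C^p$ norm of $\mathcal N(u(\cdot))$.

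*Proof.* Write $t_n=n\tau$. Start one step at $u(t_n)$ and put $\epsilon_i=\|U_i-u(t_n+c_i\tau)\|_W$. By variation of constants, the stage error is

$$
\tau\int_0^{c_i}e^{-(c_i-t)\tau A}\Big[\sum_jk_{ij}(t)\,\mathcal N(U_j)-\mathcal N\big(u(t_n+t\tau)\big)\Big]dt .
$$

If stage $i$ has level $m$ with $1\le m\le p$, then (L1) and Taylor's theorem give

$$
\epsilon_i\le C\tau^{1-\alpha}\Big(\tau^m+\max_{j:\,k_{ij}\not\equiv0}\epsilon_j\Big).
$$

Since $\epsilon_0=0$ and all stages have level $1$, induction on $i$ gives $\epsilon_i\le C\tau^{2-\alpha}$. Induction on $m$, using (L2), then gives $\epsilon_i\le C\tau^{1+m(1-\alpha)}$ at level $m$.

Each stage is a Lipschitz function of the starting value in $W$, uniformly in $\tau$. Propagating the errors with the semigroup, we find that $e_n=\|u^n-u(t_n)\|_W$ satisfies

$$
e_n\le C\tau\sum_{k<n}(t_n-t_k)^{-\alpha}e_k+C\tau^{p(1-\alpha)} .
$$

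Choose $\beta$ so that $C\int_0^\infty t^{-\alpha}e^{-\beta t}dt\le\frac12$. Multiplying by $e^{-\beta t_n}$ and taking the maximum over $n$ proves the claim. ∎

The case $\alpha=0$ is stiff order $p$. It covers Allen–Cahn with $W=X=L^2$. For periodic Cahn–Hilliard one can take $W=L^2$, $X=H^{-2}$ and $\alpha=\frac12$, so a scheme of level $2p$ converges with order at least $p$.

### 4.4 Proof of Theorem 2

Start with $p$ exponential Euler substeps: $c_i=i$ for $0\le i\le p$, and $Z_i=y_j$ on $[j,j+1)$ for $j<i$. All $p+1$ stages have level $1$. Lemma 6, with $\rho_j=0$ and $l=0$, shows that this scheme is coercive.

Apply Lemma 7 a total of $p-1$ times and normalize to $c_s=1$. The resulting method is coercive, and its last stage has level $p$. Lemma 4(a) gives (4), and Proposition 8 gives property 3.

For $\lambda>0$, coercivity implies that the lower triangular map $y\mapsto(w_1,\dots,w_s)$ is invertible. Given $y_0,\dots,y_{i-1}$, we can therefore choose the remaining $y_j$ so that $w_i=w_{i+1}=\dots=w_s$. This shows that the sum of the first $i$ terms of $Q_\lambda$ is nonnegative. As in Lemma 4, (8) gives $E(U_i)\le E(u^n)$. This proves property 1.

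The criterion of [6, Theorem 2.1] requires, for all $z<0$, that

$$
\Delta(z)=z\Sigma+\mathbf A(z)^{-1}\Sigma-\tfrac z2I
$$

have positive definite symmetric part. Here $\mathbf A=(a_{ij})_{1\le i\le s,\ 0\le j<s}$, and $\Sigma$ is the lower triangular matrix of ones. Let $z=-\lambda$ and $\xi_j=w_{j+1}-w_j$. Then $\Sigma\xi=\lambda\mathbf Ay$, so

$$
\xi^T\Delta(-\lambda)\,\xi=\lambda Q_\lambda(y).
$$

Since $y\mapsto\xi$ is a bijection, property 2 follows. ∎

## 5. Implicit–explicit methods of every order

We now prove Theorem 3 by the same construction, using polynomials in two variables.

### 5.1 Energy

Regard the $K_j$ as real variables. Put $W_i=\sum_ja_{ij}K_j$ and $c_i=\sum_ja_{ij}$, with $W_0=0$ and $c_0=0$. Then $\rho_i=W_i-W_{i-1}-h_iK_i$.

The *defect* of a tableau is the least $\theta\ge0$ such that

$$
\sum_i\frac{\rho_i^2}{h_i}\le\theta\sum_ih_iK_i^2\qquad\text{for all }K\in\mathbb R^s. \tag{16}
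$$

By taking coordinates, (16) also holds for vectors $K_j$ in any inner product space.

In (6), compare $U_i$ with the competitor $U_{i-1}$ and use the convexity of $\Phi$. This gives

$$
E(U_i)+\frac{\tau h_i}2|K_i|^2\le E(U_{i-1})+\frac\tau{2h_i}|\rho_i|^2 .
$$

After summing over $i$, it remains to construct a tableau of order $p$ with defect at most $\varepsilon$.

### 5.2 Order

Stage $0$ has every level, and every stage has level $0$. Call an index $j\ge1$ *$m$-good* if stages $j-1$ and $j$ both have level $m$. Stage $i\ge1$ has level $m\ge1$ if:

- $W_i=\int_0^{c_i}q(t,t)\,dt$ whenever $K_j=q(c_j,c_{j-1})$ for a polynomial $q$ of total degree less than $m$;
- every $j$ with $a_{ij}\ne0$ is $(m-1)$-good.

This is a recursion on $m$, and level $m$ implies all lower levels. Multiplying a tableau by a positive constant preserves levels and the defect.

Let $f$ be smooth and let $u$ be the exact solution with $u(0)=u^n$. As usual, order refers to the solution of (5) that tends to $u^n$ as $\tau\to0$. We claim that a stage of level $m$ satisfies

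$$
U_i=u(c_i\tau)+O(\tau^{m+1}).
$$

This is clear for $m=0$. For $m\ge1$, induction shows that every $K_j$ used by stage $i$ equals $f(u(c_j\tau),u(c_{j-1}\tau))+O(\tau^m)$. Apply the first condition to the Taylor polynomial of degree $m-1$ of $(t,t')\mapsto f(u(t\tau),u(t'\tau))$. Since $u'=f(u,u)$, the claim follows.

Thus a tableau with $c_s=1$ whose last stage has level $p$ has order $p$.

### 5.3 Construction

Call a set $J$ of indices *unisolvent* if interpolation at the points $(c_j,c_{j-1})$, $j\in J$, by polynomials of total degree less than $p$ is uniquely solvable.

Every interval has arbitrarily fine partitions containing a unisolvent set. To see this, take $p(p+1)/2$ short disjoint open subintervals and choose a pair $t>t'$ in each. No nonzero polynomial vanishes on an open set, so the pairs can be chosen successively with linearly independent evaluation functionals. Complete the partition without separating any pair.

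We construct tableaux with the following property, for $m=1,\dots,p$.

**($I_m$)** The defect is at most $(m-1)\varepsilon/p$, the last stage has level $m$, and there is a unisolvent set $J$ of $m$-good indices.

For $m=1$, take such a partition of $[0,1]$ and set $a_{ij}=c_j-c_{j-1}$ for $j\le i$. The defect is zero.

Assume ($I_m$) with $m<p$, and normalize to $c_s=1$. Let $P(t,t')$ interpolate $K_j$ at $(c_j,c_{j-1})$ for $j\in J$. Put

$$
d=\int_0^1P(t,t)\,dt-W_s,\qquad |K|_*^2=\sum_{j\le s}h_jK_j^2 .
$$

Choose new nodes partitioning $[1,R+2]$ with mesh size at most $h$, such that the part in $[R+1,R+2]$ contains a unisolvent set. For $i\ge s$ let $\chi_i=\min(1,(c_i-1)/R)$. For $i>s$ define

$$
W_i=W_s+\chi_id+\sum_{j=s+1}^i\int_{c_{j-1}}^{c_j}\big[K_j+P(t,t)-P(c_j,c_{j-1})\big]\,dt .
$$

This row has sum $c_i$ and diagonal entry $h_i=c_i-c_{i-1}>0$.

**Levels.** Every new row is exact for total degree less than $m$. It uses only the indices used by $W_s$, those in $J$, and new indices. Induction on $l=1,\dots,m$ shows that all new stages have level $l$. In particular, all new indices are $m$-good.

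If $c_i\ge R+1$, then $\chi_i=1$ and $W_s$ cancels. The row is then exact for total degree less than $p$ and uses only $m$-good indices. So these stages have level $m+1$. They include the last stage and both stages of every pair in the new unisolvent set.

**Defect.** For $i>s$,

$$
\rho_i=(\chi_i-\chi_{i-1})\,d+\int_{c_{i-1}}^{c_i}\big[P(t,t)-P(c_i,c_{i-1})\big]\,dt .
$$

We have $|d|\le C_1|K|_*$, with $C_1$ depending only on the old tableau. The integral is at most $C_2hh_i|K|_*$ in absolute value, with $C_2$ depending only on the old tableau and $R$. The increments $\chi_i-\chi_{i-1}$ lie in $[0,h_i/R]$ and sum to $1$. Therefore

$$
\sum_{i>s}\frac{\rho_i^2}{h_i}\le2\Big(\frac{C_1^2}R+C_2^2(R+1)h^2\Big)|K|_*^2 .
$$

Choose $R$ large and then $h$ small, so that the coefficient of $|K|_*^2$ is at most $\varepsilon/p$. This proves ($I_{m+1}$).

The tableau satisfying ($I_p$), normalized to $c_s=1$, proves Theorem 3. ∎

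## 6. Scope

Theorem 1 applies to a standard four-stage method. That method has classical order four and can lose order on stiff problems [10].

Theorems 2 and 3 settle existence at every order. Their stage counts are very large and have not been optimized, so finding economical methods of high order remains open. Applying Theorems 1 and 2 to (1) uses the same global Lipschitz assumption as [6, 12, 15]. No maximum bound principle is claimed.
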